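\documentclass[conference]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mso}{\textsc{mso}\xspace}
\newcommand{\msonab}{\textsc{mso}+$\nabla$\xspace}
\newcommand{\msou}{\textsc{mso+u}\xspace}
\newcommand{\two}{\mathbf{2}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\trans}{\mathrm{trans}}
\newcommand{\nxt}{\mathit{succ}}
\newcommand{\init}{\mathit{init}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\rej}{\mathit{rej}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}

\title{A short proof that \msonab is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

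\begin{document}
\maketitle

\begin{abstract}
The logic \msonab is monadic second-order logic over the full binary tree with the additional quantifier ``for almost every branch''. It was shown to be undecidable by Boja\'nczyk, Kelmendi and Skrzypczak, and independently by Berthon et al. We give a short proof, which needs neither probabilistic automata nor the combinatorics of \msou. By the conditional Borel--Cantelli lemma, the logic can compare the depths of suitably placed nodes, up to a negligible set of errors. This is enough to interpret a reduced power of any finite structure, and undecidability follows by a classical argument about Horn sentences.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many problems in verification can be solved by writing them down in monadic second-order logic (\mso) and appealing to Rabin's theorem~\cite{rabin}, by which this logic is decidable over the full binary tree. Can the theorem be extended to cover questions of the form ``does this happen with probability one''? Michalewski and Mio~\cite{mm} proposed adding a quantifier, here written $\nabla$, which says that a formula holds for almost every branch. They asked if the resulting logic \msonab is decidable. It is, when set quantifiers are restricted to finite sets~\cite{thin,zero}. The full logic is not, and two proofs of this are known.

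Boja\'nczyk, Kelmendi and Skrzypczak~\cite{bks} construct a formula saying that the lengths of a family of finite paths are eventually constant along almost every branch, and then encode counter machines. Most of their paper goes into this formula, whose correctness rests on a lemma about vector sequences from the undecidability proof for \msou~\cite{bpt}.

Berthon et al.~\cite{berthon19,berthon21} use a chain of reductions. In its final form~\cite{berthon21}, the chain starts with the value~1 problem for probabilistic automata, whose undecidability is a theorem of Gimbert and Oualhadj~\cite{go}. It then passes through probabilistic co-B\"uchi automata on words, probabilistic tree automata, and universal tree automata with almost sure acceptance.

This paper gives a direct proof. Cut the tree into layers, and give each layer a slowly growing scale $n$. Store a number $i$ as a node that lies $i\cdot n$ steps below the top of its layer. A random branch goes from the top to this node with probability $2^{-in}$. Equal numbers give equal probabilities, while different numbers give probabilities whose ratio tends to zero. The two cases can be told apart by asking which sets are visited infinitely often. With this equality test, the logic can read the table of any finite structure that has been written into the layers.

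The proof is short because we never check that a labelling of the tree has this form. Both earlier proofs need a probabilistic analysis of arbitrary labellings, to show that none of them can cheat. Here an unintended labelling just defines some other first-order structure. This does no harm, because the negative instances of our reduction are sentences that have no model at all. The whole probabilistic argument consists of Lemmas~\ref{lem:series} and~\ref{lem:equality}, which concern one explicit labelling. We use three textbook results without proof: L\'evy's form of the Borel--Cantelli lemma, Minsky's simulation of Turing machines by two-counter machines, and Kleene's recursion theorem.

Several ideas are borrowed. Storing numbers as lengths of paths, and probing them by infinitely many visits, comes from~\cite{bks}. Comparing two sequences on all subsets of positions is modelled on the asymptotic equivalence of~\cite{bpt,bks}. Separating two exponential rates by making one series diverge and another converge is familiar from probabilistic automata~\cite{bgb,go}. Interpretations with parameters, combined with recursive inseparability, are a classical method~\cite{eltt}, and interpretations modulo small sets were used for monadic theories by Gurevich and Shelah~\cite{gs}. The Horn description of counter machines in Section~\ref{sec:machines} is a variant of the one by Aanderaa and B\"orger, see~\cite[Chapter~2]{bgg}. What is new, to our knowledge, is the equality test of Lemma~\ref{lem:equality} and its use to interpret reduced powers.

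\section{The logic}
\label{sec:logic}

Let $\two=\{0,1\}$. The nodes of the full binary tree are the words in $\two^*$. We write $\le$ for the prefix (ancestor) order and $|x|$ for the depth of a node $x$. Formulas of \mso quantify over nodes and sets of nodes, and can use membership, the order $\le$, and the two child relations.

A \emph{branch} is a sequence $\pi\in\two^\omega$, which we identify with the set of its finite prefixes. A random branch is obtained by independent tosses of a fair coin. The logic \msonab has, in addition, branch variables, atomic formulas $x\in\pi$, and the quantifier $\nabla$. The formula $\nabla\pi.\,\varphi(\pi)$ holds if $\varphi$ is satisfied by all branches in some set of probability~1.

We need the new quantifier in only one formula:
\[
  \trans(X)\eqdef
  \nabla\pi.\ \exists x.\ \forall y.\
  (y\in\pi\land y\in X\Rightarrow y\le x).
\]
It says that almost every branch visits $X$ finitely often. Such a set $X$ is called \emph{transient}. Transient sets are closed under subsets and finite unions.

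\begin{example}
Cut the tree into consecutive horizontal layers, taking $2^n$ layers of height $2n$ for each $n=1,2,\ldots$ in turn. For every node $x$ at the top of a layer of height $2n$, put $x0^n$ into $Y$ and $x0^{2n}$ into $Z$. Visits in different layers are independent, and
\[
  \sum_n 2^n\cdot 2^{-n}=\infty,
  \qquad
  \sum_n 2^n\cdot 2^{-2n}<\infty.
\]
By the Borel--Cantelli lemmas, $Z$ is transient and $Y$ is not. In this sense, the logic can tell depth $n$ from depth $2n$.
\end{example}

For sets that are less uniform than those in the example, we use the conditional version of the Borel--Cantelli lemmas.

\begin{theorem}[L\'evy, see {\cite[Theorem~12.15]{williams}}]
\label{thm:levy}
Let $\mathcal F_0\subseteq\mathcal F_1\subseteq\cdots$ be $\sigma$-algebras in a probability space, and let $A_k\in\mathcal F_{k+1}$ for $k\ge 0$. Almost surely, finitely many of the events $A_k$ occur if and only if $\sum_k\pr[A_k\mid\mathcal F_k]<\infty$.
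\end{theorem}

\section{Undecidability}
\label{sec:undecidability}

Our goal is the following theorem.

\begin{theorem}[\cite{bks,berthon19}]
\label{thm:main}
The set of \msonab sentences that hold in the full binary tree is not computable.
\end{theorem}

We prove it by translating first-order logic into \msonab. Throughout the paper, first-order sentences use only binary relation symbols, and do not use equality. Structures are nonempty.

An \emph{ideal} on a set $R$ is a nonempty family of subsets of $R$ that is closed under subsets and finite unions, and does not have $R$ as a member. Its members are called \emph{negligible}.

\begin{definition}
Let $A$ be a structure, and fix an ideal on a set $R$. The corresponding \emph{reduced power} of $A$ has as its elements all functions $R\to A$. A relation $E(f,g)$ holds in it if $E(f(x),g(x))$ holds in $A$ for all $x$ outside a negligible set.
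\end{definition}

Usually one also identifies functions that agree outside a negligible set. Without equality in the language, there is no need to do so.

\begin{theorem}
\label{thm:translation}
Given a first-order sentence $\psi$, one can compute a sentence $\psi^*$ of \msonab with the following properties.
\begin{enumerate}
\item[(a)] If $\psi$ has no model, then $\psi^*$ is false in the full binary tree.
\item[(b)] If $\psi$ has a finite model all of whose reduced powers are also models of $\psi$, then $\psi^*$ is true in the full binary tree.
\end{enumerate}
\end{theorem}

Section~\ref{sec:depths} constructs the equality test, and Section~\ref{sec:powers} uses it to prove Theorem~\ref{thm:translation}. Section~\ref{sec:machines} deduces Theorem~\ref{thm:main}, by showing that rejecting two-counter machines lead to case~(a) and accepting ones to case~(b).

\section{Comparing depths}
\label{sec:depths}

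Our formulas have three sets of nodes $R,K,F$ as parameters. The \emph{cell} of a node $x\in R$ is the set of nodes $y>x$ such that no node of $R$ lies strictly between $x$ and $y$. A \emph{selector} is a subset of $K$ that has exactly one node in the cell of each $x\in R$. For a set of nodes $Y$ and $S\subseteq R$, we write $Y|S$ for the part of $Y$ that lies in the cells of nodes from $S$. All of these notions are definable in \mso. The equality test is the following formula of \msonab:
\begin{multline*}
  Y\approx Z\ \eqdef\ \exists D\subseteq R.\ \trans(F|D)\ \land\\
  \forall S\subseteq R\setminus D.\
  \big(\trans(Y|S)\Leftrightarrow\trans(Z|S)\big).
\end{multline*}

These definitions make sense for all $R,K,F$, but we will analyse them only for the following choice. Fix integers $d\ge1$ and $m\ge0$. Starting from the root, cut the tree into consecutive layers, taking
\[
  2^{dn}\text{ layers of height }dn
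\]
for each $n=m+1,m+2,\ldots$ in turn. Let $0=h_0<h_1<\cdots$ be the depths at which the layers begin, and let $R$ be the set of all nodes at these depths. If the layer that begins at $x\in R$ has height $dn$, then we call $n$ the \emph{scale} of $x$ and denote it by $n(x)$. The cell of $x$ consists of the nodes $xv$ with $1\le|v|\le d\,n(x)$. Define
\begin{align*}
  K&=\{xv : x\in R,\ |v|/n(x)\in\{1,\ldots,d\}\},\\
  F&=\{x0^{d\,n(x)} : x\in R\}.
\end{align*}

Let $Y$ be a selector, and let $xv$ be its node in the cell of $x\in R$. The \emph{value} and the \emph{weight} of $Y$ at $x$ are, respectively,
\[
  Y(x)=|v|/n(x),
  \qquad
  w_Y(x)=2^{-Y(x)\,n(x)}.
\]
Every function $R\to\{1,\ldots,d\}$ is the value function of some selector. The set $F$ is a selector with constant value $d$, so $w_F\le w_Y$ for every selector $Y$.

\begin{lemma}
\label{lem:series}
Let $Y$ be a selector and $S\subseteq R$. Then $Y|S$ is transient if and only if
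\[
  \sum_{x\in S\cap\pi}w_Y(x)<\infty
  \quad\text{for almost every branch }\pi.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F_k$ be generated by the first $h_k$ bits of the branch. Let $A_k\in\mathcal F_{k+1}$ be the event that the branch visits $Y|S$ at some depth in $(h_k,h_{k+1}]$. Given that the first $h_k$ bits form the node $x$, the probability of $A_k$ is $w_Y(x)$ if $x\in S$, and $0$ otherwise. Apply Theorem~\ref{thm:levy}.
\end{proof}

Call a set $D\subseteq R$ \emph{negligible} if $F|D$ is transient. Negligible sets are closed under subsets and finite unions. The set $R$ is not negligible, by Lemma~\ref{lem:series}, since on every branch each scale $n>m$ contributes $2^{dn}\cdot2^{-dn}=1$ to the series for $F$. We have therefore defined an ideal on $R$.

\begin{lemma}
\label{lem:equality}
Selectors $Y$ and $Z$ satisfy $Y\approx Z$ if and only if the set $\{x\in R: Y(x)\ne Z(x)\}$ is negligible.
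\end{lemma}

\begin{proof}
($\Leftarrow$) Take this set as $D$. For every $S\subseteq R\setminus D$, the series in Lemma~\ref{lem:series} is the same for $Y$ as for $Z$.

\noindent($\Rightarrow$) Let $D$ be a witness for $Y\approx Z$; in particular, $D$ is negligible. By symmetry, it is enough to show that
\[
  T=\{x\in R\setminus D: Y(x)<Z(x)\}
\]
is negligible. We thin out $T$ greedily. Put a node $x\in T$ into $S$ if the sum of $w_Y(x')$, over all $x'\in T$ with $x'<x$ and $n(x')=n(x)$, is less than $1$.

For a branch $\pi$ and a scale $n$, let $t_n(\pi)$ be the sum of $w_Y$ over the finitely many nodes of scale $n$ in $T\cap\pi$. Define $s_n(\pi)$ in the same way for $S\cap\pi$. Going down $\pi$, the nodes of scale $n$ in $T$ are put into $S$ until their total weight reaches $1$ or they run out. Each of them weighs at most $1$. Hence
\begin{equation}
\label{eq:greedy}
  s_n(\pi)\le2,
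  \quad\text{and}\quad
  s_n(\pi)<1\ \Rightarrow\ s_n(\pi)=t_n(\pi).
\end{equation}

For $x\in T$ we have $w_Z(x)\le2^{-n(x)}w_Y(x)$. Thus, on every branch $\pi$,
\[
  \sum_{x\in S\cap\pi}w_Z(x)\ \le\ \sum_n2^{-n}s_n(\pi)\ <\ \infty,
\]
and $Z|S$ is transient by Lemma~\ref{lem:series}. Since $S\subseteq R\setminus D$, the set $Y|S$ is transient as well, which means that $\sum_n s_n(\pi)$ converges almost surely. Whenever it converges, \eqref{eq:greedy} gives $s_n(\pi)=t_n(\pi)$ for all large $n$, and so $\sum_n t_n(\pi)$ converges too. As $w_F\le w_Y$, Lemma~\ref{lem:series} shows that $F|T$ is transient.
\end{proof}

\section{Interpreting reduced powers}
\label{sec:powers}

We now prove Theorem~\ref{thm:translation}. For each relation symbol $E$ in $\psi$ we add two parameters $U_E$ and $V_E$, which will hold the two columns of the table of $E$. Call two selectors \emph{paired} if, in every cell, their nodes are comparable with respect to $\le$. Let $E^*(Y,Z)$ be the formula which says:
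\begin{itemize}
\item[$(\ast)$] there are paired selectors $Y'\subseteq U_E$ and $Z'\subseteq V_E$ such that $Y\approx Y'$ and $Z\approx Z'$.
\end{itemize}
In $\psi$, let the quantifiers range over selectors, and replace each symbol $E$ by the formula $E^*$. The sentence $\psi^*$ says that, for some choice of the parameters $R,K,F$ and $U_E,V_E$, at least one selector exists and the resulting formula holds. Clearly $\psi^*$ can be computed from $\psi$.

\smallskip
\noindent\emph{Proof of (a).}
If $\psi^*$ is true, then for the witnessing parameters, whatever they are, the selectors with the relations $E^*$ form a model of $\psi$.

\smallskip
\noindent\emph{Proof of (b).}
Let $A$ be a finite model as in~(b), with universe $\{1,\ldots,d\}$. A \emph{fact} is a triple $(E,i,j)$ such that $E(i,j)$ holds in $A$. Number the facts from $1$ to $m$, and take $R,K,F$ as in Section~\ref{sec:depths} for these $d$ and $m$.

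We write every fact into every cell, each on a path of its own. If fact number $t$ is $(E,i,j)$, then for every $x\in R$ we put
\[
  x1^t0^{\,i\,n(x)-t}\ \text{ into }U_E,
  \qquad
  x1^t0^{\,j\,n(x)-t}\ \text{ into }V_E.
\]
The exponents are positive because $t\le m<n(x)$. These two nodes belong to $K$, lie in the cell of $x$, and are comparable. Nodes of this cell that come from different facts are incomparable, since the nodes $x1^t0$ are pairwise incomparable. Therefore, choosing paired selectors $Y'\subseteq U_E$ and $Z'\subseteq V_E$ is the same as choosing, for each $x\in R$, a fact $(E,i,j)$; and then $Y'(x)=i$ and $Z'(x)=j$.

\begin{claim}
For selectors $Y$ and $Z$, the formula $E^*(Y,Z)$ holds if and only if $E(Y(x),Z(x))$ holds in $A$ for all $x$ outside a negligible set.
\end{claim}

\begin{proof}
($\Rightarrow$) Take $Y',Z'$ as in $(\ast)$. Then $E(Y'(x),Z'(x))$ holds for all $x\in R$. By Lemma~\ref{lem:equality}, we have $Y(x)=Y'(x)$ and $Z(x)=Z'(x)$ outside the union of two negligible sets.

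\noindent($\Leftarrow$) Let $D$ be the negligible set of exceptions. For $x\notin D$ choose the fact $(E,Y(x),Z(x))$. For $x\in D$ choose any fact about $E$; there is one, since $D\ne R$. The resulting paired selectors satisfy $(\ast)$ by Lemma~\ref{lem:equality}.
\end{proof}

By the claim, sending a selector to its value function is a surjection onto a reduced power of $A$, under which atomic formulas keep their truth values. By induction on formulas, so do all first-order formulas without equality. The reduced power satisfies $\psi$ by assumption, and hence $\psi^*$ is true. This proves Theorem~\ref{thm:translation}.

\section{Reducing two-counter machines}
\label{sec:machines}

A \emph{two-counter machine} has finitely many states, among them distinct states $\init$, $\acc$ and $\rej$. Each state other than $\acc$ and $\rej$ has exactly one instruction, which concerns one of the two counters and is of one of the forms:
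\begin{itemize}
\item increment the counter and go to state $p$;
\item if the counter is zero then go to state $p$, otherwise decrement it and go to state $r$.
\end{itemize}
The run begins in $\init$ with both counters at zero. It stops upon reaching $\acc$ or $\rej$, and then the machine \emph{accepts} or \emph{rejects}, respectively.

\begin{lemma}
\label{lem:horn}
Given a two-counter machine $\M$, one can compute a first-order sentence $\psi_\M$ with the following properties.
\begin{enumerate}
\item[(a)] If $\M$ rejects, then $\psi_\M$ has no model.
\item[(b)] If $\M$ accepts, then $\psi_\M$ has a finite model all of whose reduced powers are also models of $\psi_\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a binary relation $\nxt$, and one binary relation for each state. The sentence $\psi_\M$ says that there is an element $o$ such that:
\begin{itemize}
\item $\init(o,o)$ holds, and $\rej$ is empty;
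\item for every $a$ there is some $a'$ with $\nxt(a,a')$;
\item for every state $q$ with an instruction on the first counter, and for all $a,a',b$, we have
\[
  q(a,b)\land\nxt(a,a')\Rightarrow p(a',b)
\]
if the instruction is of the first form, and
\begin{align*}
  q(o,b)&\Rightarrow p(o,b),\\
  q(a',b)\land\nxt(a,a')&\Rightarrow r(a,b)
\end{align*}
if it is of the second form;
\item the same holds for instructions on the second counter, with the two arguments of $q,p,r$ swapped.
\end{itemize}

(a) In any model of $\psi_\M$, choose elements $o=e_0,e_1,\ldots$ with $\nxt(e_i,e_{i+1})$ for all $i$. By induction along the run, $q(e_i,e_j)$ holds whenever the run visits state $q$ with counter values $i,j$. Since $\rej$ is empty, $\M$ does not reject.

(b) Suppose that $\M$ accepts, and let $\ell$ be greater than all counter values in its run. Take the universe $\{0,\ldots,\ell\}$ with $o=0$. Let $\nxt$ be the graph of the function $a\mapsto\min(a+1,\ell)$, and let $q$ be the set of pairs of counter values with which the run visits state $q$. The number $\ell$ appears in no such pair, so $a'=a+1$ whenever the premises of an implication involving $\nxt$ hold. Thus each implication describes a genuine step of the run, and we have a model of $\psi_\M$.

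The sentence is preserved by reduced powers because it is a Horn sentence~\cite[Section~6.2]{ck}; here is the direct check. Take the constant function $0$ as $o$, and choose successors pointwise. If the premises of an implication hold in the reduced power, then its conclusion holds at every index outside the union of at most two negligible sets. The relation $\rej$ remains empty, because the set of all indices is not negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:horn} and Theorem~\ref{thm:translation}, the sentence $\psi_\M^*$ is true if $\M$ accepts, and false if $\M$ rejects. A Turing machine without input can be effectively converted into a two-counter machine with the same outcome~\cite[Chapter~14]{minsky}.

Suppose that \msonab were decidable. By the recursion theorem, a Turing machine may use its own description~\cite[Chapter~11]{rogers}. Hence there would be a Turing machine that computes its own two-counter version $\M$, decides $\psi_\M^*$, and then rejects if this sentence is true and accepts if it is false. Both outcomes contradict the first sentence of this proof.
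\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The proof uses the quantifier $\nabla$ only through the predicate ``$X$ is transient''. It bypasses, and does not reprove, the intermediate results of the earlier proofs, namely the definability of eventually constant sequences~\cite{bks} and the undecidability of emptiness for universal tree automata with almost sure acceptance~\cite{berthon19,berthon21}.

Over $\omega$-words, \mso becomes undecidable after adding any non-regular language with a neutral letter~\cite{bksz}. We do not know a comparable criterion for trees. Sections~\ref{sec:powers} and~\ref{sec:machines} involve no probability beyond the conclusion of Lemma~\ref{lem:equality}, which suggests a starting point: for which notions of a small set of nodes can one define such an equality test?

\begin{thebibliography}{99}

\bibitem{bgb}
C.~Baier, M.~Gr\"o\ss er, and N.~Bertrand.
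Probabilistic $\omega$-automata.
\emph{Journal of the ACM}, 59(1), 2012.

\bibitem{berthon19}
R.~Berthon, E.~Filiot, S.~Guha, B.~Maubert, A.~Murano, L.~Pinault, J.-F.~Raskin, and S.~Rubin.
Monadic second-order logic with path-measure quantifier is undecidable.
arXiv:1901.04349, 2019.

\bibitem{berthon21}
R.~Berthon, N.~Fijalkow, E.~Filiot, S.~Guha, B.~Maubert, A.~Murano, L.~Pinault, S.~Pinchinat, S.~Rubin, and O.~Serre.
Alternating tree automata with qualitative semantics.
\emph{ACM Transactions on Computational Logic}, 22(1), 2021. arXiv:2002.03664.

\bibitem{thin}
M.~Boja\'nczyk.
Thin MSO with a probabilistic path quantifier.
In \emph{ICALP}, 2016.

\bibitem{zero}
M.~Boja\'nczyk, H.~Gimbert, and E.~Kelmendi.
Emptiness of zero automata is decidable.
In \emph{ICALP}, 2017.

\bibitem{bks}
M.~Boja\'nczyk, E.~Kelmendi, and M.~Skrzypczak.
MSO+$\nabla$ is undecidable.
In \emph{LICS}, 2019. arXiv:1901.06900.

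\bibitem{bksz}
M.~Boja\'nczyk, E.~Kelmendi, R.~Stefa\'nski, and G.~Zetzsche.
Extensions of $\omega$-regular languages.
In \emph{LICS}, 2020. arXiv:2002.09393.

\bibitem{bpt}
M.~Boja\'nczyk, P.~Parys, and S.~Toru\'nczyk.
The MSO+U theory of $(\mathbb N,<)$ is undecidable.
In \emph{STACS}, 2016.

\bibitem{bgg}
E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich.
\emph{The Classical Decision Problem}.
Springer, 1997.

\bibitem{ck}
C.~C. Chang and H.~J. Keisler.
\emph{Model Theory}.
North-Holland, third edition, 1990.

\bibitem{eltt}
Yu.~L. Ershov, I.~A. Lavrov, A.~D. Taimanov, and M.~A. Taitslin.
Elementary theories.
\emph{Russian Mathematical Surveys}, 20(4), 1965.

\bibitem{go}
H.~Gimbert and Y.~Oualhadj.
Probabilistic automata on finite words: decidable and undecidable problems.
In \emph{ICALP}, 2010.

\bibitem{gs}
Y.~Gurevich and S.~Shelah.
Monadic theory of order and topology in ZFC.
\emph{Annals of Mathematical Logic}, 23, 1982.

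\bibitem{mm}
H.~Michalewski and M.~Mio.
Measure quantifier in monadic second order logic.
In \emph{LFCS}, 2016.

\bibitem{minsky}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{rabin}
M.~O. Rabin.
Decidability of second-order theories and automata on infinite trees.
\emph{Transactions of the American Mathematical Society}, 141:1--35, 1969.

\bibitem{rogers}
H.~Rogers, Jr.
\emph{Theory of Recursive Functions and Effective Computability}.
McGraw-Hill, 1967.

\bibitem{williams}
D.~Williams.
\emph{Probability with Martingales}.
Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
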